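# Normal paths, apartments and automatic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cartwright and Shapiro that a group of type-rotating automorphisms of a locally finite building of type $\widetilde A_n$ is biautomatic if it is simply transitive on vertices. We obtain their language and their fellow traveller constant 1, and we also prove the normal form theorem which they quote. The only properties of the building used are that two simplices lie in an apartment and that apartments are retracts. We also give a direct proof of their theorem on hyperbolic buildings.

## §1. Introduction.

Our references for automatic groups and for buildings are the books [6] and [2]. Gersten and Short [7] found automatic structures for torsion-free groups acting properly and cocompactly on two-dimensional Euclidean buildings. Cartwright and Shapiro [4] passed to higher dimensions by treating the *$\widetilde A_n$-groups*, whose definition is recalled in Section 4. Their main theorem says that a certain language $L$, defined by a condition on consecutive letters, is a symmetric geodesic automatic structure with fellow traveller constant 1. Their proof starts from Cartwright's theorem [3] that $L$ contains exactly one word for each group element. It then works out, case by case from the axioms of a triangle presentation, how that word changes on multiplication by a generator.

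Biautomaticity is now known much more generally. Noskov [15], whose approach is the closest to ours, defines a combing of a Euclidean building within its apartments. He proves that it fellow travels and has a recursive description, and uses groupoids to treat free cocompact order-preserving actions in types $\widetilde A_n$, $\widetilde B_n$ and $\widetilde C_n$. Świątkowski [17] treats proper cocompact actions by his theory of regular path systems. Osajda and Przytycki [16] combine that theory with a new language for Coxeter groups to reach all buildings.

Another route goes through lattices. Hirai [10] constructs a modular lattice from any building of type $\widetilde A_n$, and Haettel and Huang [9] relate such lattices to Garside structures. For $GL_n$ over a local field, Haettel [8] constructs a Helly graph, and then applies the biautomaticity of Helly groups and a theorem of Mosher [13].

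We shall see that the theorem of [4] needs none of this, nor the normal form theorem of [3]. Inside an apartment, the only path from $0$ to $y$ which obeys the rule defining $L$ is $t\mapsto\min(y,t)$. Given two paths in the building which obey the rule and have the same ends, take an apartment through the last edge of one and the first edge of the other. By induction it contains both paths, so they are equal. The fellow traveller property can then be read from the formula.

The formula is not new. It describes the tropical segment of Develin and Sturmfels [5], related to buildings in [11], and it is the greedy path of Garside theory (compare [9]). Choosing an apartment through two suitable edges is also a familiar device; see [10, §2] and [14]. Our contribution is the induction from both ends, which replaces the case analysis of [4] and the global constructions of the later papers.

Section 2 lists the facts about buildings that we use. In Section 3 we reprove the other theorem of [4], that a building with hyperbolic Coxeter group is hyperbolic. Section 4 describes $\widetilde A_n$-groups and the language $L$, and Section 5 proves the main theorem. These last two sections do not depend on Section 3. The theorems are numbered as in [4].

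## §2. Apartments and retractions.

Let $\Delta$ be a building, regarded as a simplicial complex whose vertices are labelled by types. We use the following facts from [2, IV.1 and IV.3].

**(A)** Any two simplices of $\Delta$ lie in a common apartment.

**(R)** For each apartment $\Sigma$ and chamber $C$ of $\Sigma$, the retraction $\rho_{\Sigma,C}:\Delta\to\Sigma$ is a type-preserving simplicial map which is the identity on $\Sigma$.

In Section 3 only, we also use:

**(G)** The map $\rho_{\Sigma,C}$ does not increase gallery distances, and it preserves those from $C$. A minimal gallery lies in every apartment containing its first and last chambers.

## §3. Thin triangles in buildings.

A geodesic triangle is *$K$-thin* if each side lies in the $K$-neighbourhood of the union of the other two. A geodesic space is *hyperbolic* if, for some $K$, all its geodesic triangles are $K$-thin. Write $(x|y)_p=\frac12\big(d(x,p)+d(p,y)-d(x,y)\big)$. In a hyperbolic space there is $\delta\ge0$ such that

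$$(x|y)_p\ \ge\ \min\{(x|z)_p,(y|z)_p\}-\delta \tag{3.1}$$

for all $x,y,z,p$; see [1].

Let $\Delta'$ be the graph whose vertices are the chambers of $\Delta$, with edges of length 1 joining adjacent chambers. By (G), each apartment gives an isometrically embedded copy in $\Delta'$ of the Cayley graph of the Coxeter group.

**Theorem 1** (Cartwright and Shapiro). *If the Coxeter group of $\Delta$ is word hyperbolic, then $\Delta'$ is hyperbolic.*

**Remark.** As in [4], we centre a retraction at the point to be estimated, but we need neither quasigeodesics nor Papasoglu's theorem on bigons. Marquis [12] notes that retractions give the corresponding statement for the CAT(0) metric.

**Proof of Theorem 1.** Choose $\delta$ so that (3.1) holds in the apartments. Let $x,y,z,p$ be vertices of $\Delta'$, with $p$ on a geodesic $[x,y]$. We claim that

$$d(w,p)+d(p,z)\le d(w,z)+2\delta\qquad\text{for } w=x \text{ or for } w=y. \tag{3.2}$$

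An apartment $\Sigma$ containing $x$ and $y$ contains $p$. Since $(x|y)_p=0$, (3.1) gives (3.2) with $z'=\rho_{\Sigma,p}(z)$ in place of $z$. The claim follows because $d(p,z')=d(p,z)$ and $d(w,z')\le d(w,z)$.

Now let $[x,y]$ be a side of a geodesic triangle with third corner $z$, and suppose by symmetry that (3.2) holds for $w=x$. Let $q$ be the vertex of $[x,z]$ with $d(x,q)=\min\{d(x,p),d(x,z)\}$. Whichever term gives the minimum, (3.2) yields

$$d(x,p)\le d(x,q)+2\delta,\qquad d(z,p)\le d(z,q)+2\delta.$$

Apply the claim again, to the vertex $q$ of $[x,z]$ and the further vertex $p$. For $w=x$ or $w=z$ we get

$$d(w,q)+d(q,p)\le d(w,p)+2\delta\le d(w,q)+4\delta.$$

Thus $d(p,q)\le4\delta$.

It remains to allow corners inside edges. Shorten each side so that it runs from its first vertex to its last. If it has no vertex, replace it by an end of the edge containing it. Inserting a geodesic of length at most 1 at each corner gives a geodesic hexagon whose corners are vertices. Cutting this into four triangles, we see that each vertex on one side is within $16\delta$ of the other five sides. So the original triangle is $(16\delta+2)$-thin. ∎

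## §4. $\widetilde A_n$-groups and their language.

From now on $\Delta$ has type $\widetilde A_n$, where $n\ge2$. Paths and distances are taken in its 1-skeleton. The types $\tau(y)\in\mathbf Z/(n+1)$ are numbered, as usual, consecutively around the Coxeter diagram.

Let $\Pi(y)$ be the set of neighbours of a vertex $y$. For $z\in\Pi(y)$, let $\dim_y z\in\{1,\dots,n\}$ represent $\tau(z)-\tau(y)$. For $z,w\in\Pi(y)$, possibly equal, write $z\subset_y w$ if $\{y,z,w\}$ is a simplex and $\dim_y z\le\dim_y w$. We say that $z,z'\in\Pi(y)$ *span at $y$* if no $w\in\Pi(y)$ satisfies both $z\subset_y w$ and $z'\subset_y w$.

An edge path $p_0,\dots,p_\ell$ is *normal* if $p_{t-1}$ and $p_{t+1}$ span at $p_t$ whenever $0<t<\ell$. Subpaths of normal paths are normal. We put $p_t=p_\ell$ for $t>\ell$.

We recall the standard model of an apartment (see, for example, [10, §2]). Let $N=\{0,\dots,n\}$, and let $e_I\in\mathbf Z^N$ be the characteristic vector of $I\subseteq N$. The vertices are the elements of $\mathbf Z^N/\mathbf Ze_N$, and the simplices containing $y$ are the sets

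$$\{y,\ y-e_{I_1},\ \dots,\ y-e_{I_k}\},\qquad \emptyset\ne I_1\subsetneq\dots\subsetneq I_k\ne N.$$

The type of $y$ is a constant minus $\sum y_i$, so $\dim_y(y-e_I)=|I|$. Note that $y+e_K$ and $y-e_{N\setminus K}$ are the same vertex. By translating, we may take any vertex of the apartment as the origin.

An automorphism of $\Delta$ is *type-rotating* if it adds a constant to all types. It then preserves dimensions, and hence spanning. An *$\widetilde A_n$-group* is a group $\Gamma$ of type-rotating automorphisms of a thick building $\Delta$ of type $\widetilde A_n$ which is simply transitive on the vertices. Fix a vertex $o$ and put $\Pi=\Pi(o)$. As in [4], we assume throughout that $\Pi$ is finite.

For $x\in\Pi$, let $a_x$ be the element of $\Gamma$ taking $o$ to $x$, and put $\lambda(x)=a_x^{-1}o\in\Pi$. Then $a_{\lambda(x)}=a_x^{-1}$. The $a_x$ generate $\Gamma$, and $g\mapsto go$ identifies the Cayley graph with the 1-skeleton of $\Delta$. Define

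$$L=\{u_1\cdots u_\ell\in\Pi^*:\ \lambda(u_t)\text{ and }u_{t+1}\text{ span at }o\text{ for }0<t<\ell\}.$$

These are the generators and the language of [4]. There the group is written $\Gamma_{\mathcal T}$, the link $\Pi$ is viewed as a projective geometry, and the spanning condition is written $\lambda(u_t)+u_{t+1}=\mathbf V$. We shall not need the presentation $\mathcal T$.

For a word $u=u_1\cdots u_\ell$, put $\bar u=a_{u_1}\cdots a_{u_\ell}$. Let $u(t)=a_{u_1}\cdots a_{u_t}$ for $0\le t\le\ell$, and $u(t)=\bar u$ for $t>\ell$. Setting $p_t=u(t)o$ gives a bijection between words and edge paths starting at $o$. For $0<t<\ell$, the element $u(t)^{-1}$ carries $p_{t-1},p_t,p_{t+1}$ to $\lambda(u_t),o,u_{t+1}$. Hence *the words of $L$ correspond exactly to the normal paths starting at $o$.*

Finally, we recall the criterion of [6, Theorem 2.3.5]. A regular language mapping onto $\Gamma$ is an *automatic structure* if and only if there is a constant $k$ such that $d(u(t),v(t))\le k$ for all $t$, whenever $u,v$ are in the language and $d(\bar u,\bar v)\le1$. The structure is *biautomatic* if the formal inverses $\lambda(u_\ell)\cdots\lambda(u_1)$ of its words also form an automatic structure. In particular this holds if the language is *symmetric*, that is, closed under formal inversion.

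## §5. $\widetilde A_n$-groups are biautomatic.

The language $L$ is obtained by forbidding certain two-letter subwords over a finite alphabet, so it is regular and prefix-closed. It is symmetric because spanning is a symmetric relation and $\lambda$ is an involution. The remaining properties come from two lemmas. For $y\in\mathbf Z^N$, let $\min(y,t)$ be the vector with coordinates $\min(y_i,t)$.

**Lemma 1.** *Let $p$ and $y$ be vertices of an apartment $\Sigma$. Exactly one normal path from $p$ to $y$ lies in $\Sigma$, and it is a geodesic of $\Delta$. If $p$ is the origin and $y$ is represented by the vector whose least coordinate is $0$, then this path is*

$$p_t=\min(y,t),\qquad t=0,1,2,\dots \tag{5.1}$$

**Proof.** Let $\rho$ be a retraction onto $\Sigma$ as in (R). We first check that two neighbours $q-e_I$ and $q-e_J$ of a vertex $q$ of $\Sigma$ span at $q$ if and only if $I\cup J=N$. If $I\cup J\ne N$, then $q-e_{I\cup J}$ is a common upper bound for $\subset_q$. Conversely, if $w$ is a common upper bound in $\Delta$, then $\rho(w)=q-e_H$ is one in $\Sigma$, and so $I\cup J\subseteq H\ne N$.

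Any edge path in $\Sigma$ starting at the origin has the form $p_t=e_{K_1}+\dots+e_{K_t}$, where $K_1,\dots,K_\ell$ are nonempty proper subsets of $N$. The vertices before and after $p_t$ are $p_t-e_{K_t}$ and $p_t-e_{N\setminus K_{t+1}}$. So the path is normal exactly when

$$K_1\supseteq K_2\supseteq\dots\supseteq K_\ell.$$

For such a chain, $e_{K_1}+\dots+e_{K_\ell}$ has least coordinate $0$. It equals $y$ if and only if $\ell=\max_i y_i$ and $K_t=\{i:y_i\ge t\}$ for each $t$. This proves existence, uniqueness and (5.1).

Any path in $\Delta$ from $p$ to $y$ is carried by $\rho$ to a path in $\Sigma$ with the same ends and length. Along an edge of $\Sigma$, the difference between the greatest and least coordinates changes by at most 1. So the length is at least $\max_i y_i$, and (5.1) is a geodesic. ∎

**Lemma 2.** *For any vertices $p$ and $y$ of $\Delta$, there is exactly one normal path from $p$ to $y$.*

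**Proof.** Existence follows from (A) and Lemma 1. We show by induction on $\ell$ that two normal paths $\sigma,\sigma'$ of length at most $\ell$, with the same initial vertex and the same final vertex, are equal. This is clear for $\ell=0$, so let $\ell>0$.

Observe that a normal path of length less than $\ell$ lies in every apartment containing its ends. For Lemma 1 provides a normal path with those ends in the apartment. Being geodesic, it too has length less than $\ell$, so the two are equal by induction.

Now use (A) to choose an apartment $\Sigma$ containing the *last* edge of $\sigma$ and the *first* edge of $\sigma'$. (For a path of length $0$, use its only vertex, and delete nothing below.) Then $\Sigma$ contains both common endpoints. Deleting the last edge of $\sigma$ leaves a normal path of length less than $\ell$ with both ends in $\Sigma$. So does deleting the first edge of $\sigma'$. By the observation, $\sigma$ and $\sigma'$ both lie in $\Sigma$, and Lemma 1 gives $\sigma=\sigma'$. ∎

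**Theorem 2** (Cartwright and Shapiro). *Let $\Gamma$ be an $\widetilde A_n$-group, with $\Pi$ finite. Each element of $\Gamma$ is represented by exactly one word of $L$, and that word is geodesic. If $u,v\in L$ and $\bar v=\bar u a_x$ for some $x\in\Pi$, then*

$$d(u(t),v(t))\le1\qquad\text{for every integer } t\ge0.$$

*Thus $L$ is a symmetric, prefix-closed, geodesic automatic structure with uniqueness, and $\Gamma$ is biautomatic.*

**Proof.** The first assertion follows from Lemmas 1 and 2, since the words of $L$ correspond to the normal paths starting at $o$.

The vertices $y=\bar uo$ and $z=\bar vo$ are adjacent. By (A), some apartment contains $o$ and the edge joining them. Take $o$ as its origin, and represent $y$ and $z$ by vectors with least coordinate $0$. The vertex $z$ is also represented by some $y+e_K$, whose least coordinate is $0$ or $1$. So, as vectors, either $z=y+e_K$ or $z=y-e_{N\setminus K}$. Interchanging $u$ and $v$ if necessary, we may assume that $z-y\in\{0,1\}^N$.

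By Lemma 2, the paths of $u$ and $v$ are those given by (5.1) in this apartment. That is, $u(t)o=\min(y,t)$ and $v(t)o=\min(z,t)$. But

$$\min(z,t)-\min(y,t)\in\{0,1\}^N,$$

so these two vertices are equal or adjacent. Since $L$ is regular, prefix-closed and symmetric, the last assertion follows from the criterion recalled in Section 4. ∎

**Remark.** Thickness was not used, and Lemmas 1 and 2 hold without local finiteness. The finiteness of $\Pi$ serves only to make the alphabet finite.
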